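\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}

\begin{document}
\title[Small balls and scalar curvature]{Small Balls in Limits of Metrics with Scalar Curvature Bounded Below}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C21, 53C23. Secondary 46E35, 54E52}
\keywords{Volumic scalar curvature, continuous Riemannian metrics, drawstrings, Baire category}

\begin{abstract}
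Gromov conjectured that lower bounds for the scalar curvature, when defined by comparing the volumes of small balls, pass to uniform limits of Riemannian metrics. We show that in every dimension $n\geq3$ the comparison can be lost at all points and all small radii simultaneously. The relative excess over the Euclidean volume can tend to zero as slowly as we wish, even if the approximating metrics are smooth and also converge in $W^{1,n-1}$.

The exponent $n-1$ is sharp: for limits in $C^0\cap W^{1,p}$ with $p>n-1$, the infinitesimal comparison holds almost everywhere. For every finite $p$, however, a generic limit violates it on a residual set.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This article is concerned with the small balls of a continuous Riemannian metric $g$ on a closed connected manifold $M$ of dimension $n\geq3$. Let $\mu_g$ be the volume measure of $g$ and $\omega_n$ the volume of the Euclidean unit ball. We put
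\begin{equation}
\Theta_g(x,r)=\frac{\mu_g(B_g(x,r))}{\omega_nr^n}\,,\qquad
S_g(x)=6(n+2)\liminf_{r\to0^+}\frac{1-\Theta_g(x,r)}{r^2}\,.
\end{equation}
When $g$ is smooth, $S_g$ is the scalar curvature $\Sc(g)$. Gromov \cite[Section 26]{G101}, \cite{Gdozen} proposed to define lower bounds for the scalar curvature of nonsmooth metrics by such volume comparisons, and he conjectured that these \emph{volumic} bounds are closed under uniform convergence. In particular, a uniform limit $g$ of smooth metrics with $\Sc>\kappa$ should satisfy $S_g\geq\kappa$.

Our results describe how much of this statement is true.\smallskip

\noindent\textbf{1.} Let $E(r)\geq0$ be any function that tends to $0$ as $r\to0^+$. Arbitrarily close to each smooth metric with $\Sc>\kappa$ there is a metric $g$, the limit in $C^0\cap W^{1,n-1}$ of smooth metrics with $\Sc>\kappa$, such that
\begin{equation}\label{excess}
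\Theta_g(x,r)\geq1+E(r)\quad\text{for all }x\in M\text{ and all }0<r\leq R\,,
\end{equation}
for some $R>0$.\smallskip

\noindent\textbf{2.} If $g$ is a limit of smooth metrics with $\Sc>\kappa$ in $C^0\cap W^{1,p}$, where $p>n-1$, then $S_g\geq\kappa$ almost everywhere.\smallskip

\noindent\textbf{3.} A generic limit, in the sense of Baire, has $S_g=-\infty$ at every point if the convergence is in $C^0$, or in $C^0\cap W^{1,p}$ with $p\leq n-1$. If $n-1<p<\infty$, a generic limit has $S_g=-\infty$ on a residual subset of $M$.\smallskip

Property \textbf{1} disproves the conjecture in all dimensions $n\geq3$. It also shows that the conjecture cannot be repaired by discarding an exceptional set of points, by using only a sequence of radii, or by replacing $r^2$ with any other fixed rate. Nothing stronger than (\ref{excess}) is possible, since $\Theta_g(x,r)\to1$ uniformly for every continuous metric. Property \textbf{2} says that the exponent $n-1$ is optimal, and \textbf{3} says that the null set in \textbf{2} cannot be removed.

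In Section \ref{Sc Draw} we shorten a closed curve by a factor $e^{-\eps/2}$ while keeping the curvature bound and changing the metric by $O(\eps)$, with a constant that depends only on $n$. In Section \ref{Sc Every} we apply this to curves that shadow all minimizing geodesics, at infinitely many scales, and obtain \textbf{1} (Theorem \ref{Th Every}). The main point is that the deformation enlarges the balls of one range of radii without appreciably reducing \emph{any} of the smaller ones. Property \textbf{2} is proved in Section \ref{Sc AE} (Theorem \ref{Th AE}) by means of maximal functions on spheres of dimension $n-1$. Property \textbf{3} is Theorem \ref{Th Generic}. The last section contains some examples.

Let us describe the earlier work. Gromov \cite{Gbilliards} proved that lower scalar curvature bounds pass to uniform limits when the limit is of class $C^2$; see also \cite{Bamler,BG}. Deng \cite{Deng} proved that volumic bounds are stable if the comparison holds up to a radius that is independent of the member of the sequence. The results closest to ours are those of C.~Wang and Z.~Wang \cite{WW}. They show that a $C^1$ metric with distributional scalar curvature at least $\kappa$ has $S_g\geq\kappa$ everywhere. They also construct a metric near the origin of $\R^3$, smooth elsewhere and of class $W^{1,p}$ for $p<6+3\sqrt3$, with nonnegative distributional scalar curvature and $S_g(0)=-\infty$. Thus the failure of the comparison at an isolated point, in dimension three, is due to them. We use their formula for the first variation of the volume (Lemma \ref{L weight}), and the computation in Lemma \ref{L bump} extends the one behind their example.

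Deformations that shorten a curve with little loss of scalar curvature, called drawstrings, were found by Lee, Naber, and Neumayer \cite{LNN} for $n\geq4$ and by Kazaras and Xu \cite{KX} for $n=3$. The idea of using many curves in order to change the whole distance function is due to Lee and Topping \cite{LT}. In those constructions the metric tensors do not converge uniformly. We need a small amplitude version with additional estimates, and we prove it in full.

\section{Preliminaries}

We fix here the notation and two auxiliary results. Throughout, $\kappa\in\R$. We write $I$ for the Euclidean metric, $B_t$ for the Euclidean ball of radius $t$ about the origin, and $\Sp=\partial B_1$.

\subsection{Spaces of metrics}
Let $\mathbf d(g,h)$ be the least $t\geq0$ such that $e^{-2t}g\leq h\leq e^{2t}g$. This is a complete distance on the continuous metrics of $M$, and it induces uniform convergence. If $\mathbf d(g,h)\leq t$, then $B_g(x,e^{-t}r)\subset B_h(x,r)$ and $\mu_h\geq e^{-nt}\mu_g$, so that
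\begin{equation}\label{compare}
\Theta_h(x,r)\geq e^{-2nt}\,\Theta_g(x,e^{-t}r)\,.
\end{equation}
Our balls are open, and hence their volumes are continuous from the left in $r$. By (\ref{compare}) and the triangle inequality, $(g,x)\mapsto\Theta_g(x,r)$ is lower semicontinuous for each $r$.

We denote by $\mathcal X_\kappa$ the closure, for $\mathbf d$, of the set of smooth metrics with $\Sc>\kappa$. For $1\leq p<\infty$, $\mathcal X^p_\kappa$ is the closure of the same set for the distance $\mathbf d(g,h)+\|g-h\|_{W^{1,p}}$, the norm being taken with respect to a fixed smooth metric. These spaces are complete.

\subsection{Volumic bounds}
Gromov's condition $\Sc^{\rm vol}\geq\kappa$ asks that all sufficiently small balls have at most the volume of those of a model space: $\R^n$ if $\kappa=0$, and otherwise the product of $\R^{n-2}$ with any model surface of constant scalar curvature less than $\kappa$; see \cite{G101,Deng}. We only need two facts. The condition holds for smooth metrics with $\Sc>\kappa$, and it implies $S_g\geq\kappa$ at every point. Both follow from the expansion of the volume of a small ball in a smooth manifold.

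\subsection{Distributional scalar curvature}
In a chart we have $\Sc(g)\sqrt{\det g}=\dv V+F$, where
\[
V^j=\sqrt{\det g}\,\bigl(g^{ab}\Gamma^j_{ab}-g^{aj}\Gamma^b_{ab}\bigr)
\]
and $F$ is a quadratic form in $Dg$ whose coefficients are smooth functions of $g$. Following \cite{LL}, a metric $g\in C^0\cap W^{1,2}$ has \emph{distributional scalar curvature at least $\kappa$} if, in every chart,
\begin{equation}\label{distr}
\int(-V\cdot Du+Fu)\dd y\geq\kappa\int u\sqrt{\det g}\dd y
\end{equation}
for all compactly supported Lipschitz functions $u\geq0$. The inequality passes to limits in $C^0\cap W^{1,2}$, so it holds in $\mathcal X^p_\kappa$ for $p\geq2$. If $g=I+h$ with $|h|$ small, then
\begin{equation}\label{VF}
|V-V_0(h)|\leq C|h||Dh|\,,\quad |F|\leq C|Dh|^2,\quad V_0(h)^j=\partial_ih_{ij}-\partial_j\tr h\,.
\end{equation}

\subsection{The first variation of the volume}
For a continuous symmetric tensor $h$ on $\overline{B_1}$ put
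\[
\mathcal L(h)=\frac12\int_{B_1}\tr h\dd y-\frac12\int_{\Sp}\int_0^1h(s\theta)(\theta,\theta)\dd s\dd\theta\,.
\]
Let $W$ vanish outside $B_1$, and let
\[
W(y)=-\frac1{2(n-1)}\int_{|y|}^1(s^{2-n}-s)\dd s\,,\qquad 0<|y|\leq1\,.
\]
Then $W\leq0$, $|W|+|DW|\leq C|y|^{2-n}$, and $\int W\dd y=-\omega_n/(6(n+2))$. The next identity is taken from \cite{WW}.

\begin{lemma}\label{L weight}
If $h\in C^0(\overline{B_1})\cap W^{1,1}(B_1)$ and $|y|^{2-n}|Dh|$ is integrable, then $\mathcal L(h)=-\int V_0(h)\cdot DW\dd y$. If $h$ is of class $C^2$, then also $\mathcal L(h)=\int W\dv V_0(h)\dd y$.
\end{lemma}

\begin{proof}
For $0<|y|<1$ and $\theta=y/|y|$, differentiation gives
\[
D^2W-(\Delta W)I=\tfrac12I-\tfrac12|y|^{1-n}\theta\otimes\theta\,.
\]
We integrate by parts on $\delta<|y|<1$. The functions $W$ and $DW$ vanish on $\Sp$, and the inner boundary terms are $O(\delta)$.
\end{proof}

\subsection{Convergence in the mean}
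Distances are not continuous under $L^1$ convergence of metrics, but one inequality survives.

\begin{lemma}\label{L semi}
Let $h$ be a smooth metric on a connected manifold. Let $h_j$ be continuous metrics with $\sup_j\mathbf d(h_j,h)<\infty$ and $h_j\to h$ in $L^1_{\rm loc}$. If $x_j\to x$ and $r_j\to r>0$, then
\[
\liminf_{j\to\infty}\mu_{h_j}(B_{h_j}(x_j,r_j))\geq\mu_h(B_h(x,r))\,.
\]
\end{lemma}

\begin{proof}
Let $y\in B_h(x,r)$, $y\neq x$, and join $x$ to $y$ by a smooth embedded arc $\gamma_0$ of $h$-length less than $r$. A tubular neighborhood gives a family of arcs $\gamma_z$, where $z\in\R^{n-1}$ is small, such that $(z,t)\mapsto\gamma_z(t)$ is an embedding. By Fubini's theorem, the mean over $|z|<\delta$ of the $h_j$-length of $\gamma_z$ converges to the mean of the $h$-length. The endpoints of $\gamma_z$ are within $O(\delta)$ of $x$ and $y$ for all the metrics. Taking $\delta$ small we get $\limsup d_{h_j}(x_j,y)<r$, so that $y\in B_{h_j}(x_j,r_j)$ for large $j$. The volume densities converge in $L^1_{\rm loc}$, and Fatou's lemma gives the result.
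\end{proof}

\section{Drawstrings of small amplitude}\label{Sc Draw}

In this section $g$ is a smooth metric, $\Gamma\subset M$ is a smooth embedded closed curve, and $\rho=d_g(\cdot,\Gamma)$. Norms and differential operators without a subscript refer to $g$. The constants $C$ may depend on $g$ and $\Gamma$.

Choose $\rho_0<1/4$ so small that $\{\rho<3\rho_0\}$ is a normal tubular neighborhood and
\begin{equation}\label{laprho}
\Bigl|\Delta\rho-\frac{n-2}\rho\Bigr|\leq C\,,\qquad\rho\Delta\rho\geq\frac12\,,\qquad0<\rho\leq2\rho_0\,.
\end{equation}
Lift the unit tangent of $\Gamma$ horizontally to the normal bundle, transfer it to the tube by the exponential map, and normalize it. We obtain a smooth unit vector field $X$, tangent to $\Gamma$ along $\Gamma$, with $X(\rho^2)=0$. Let $\alpha=g(X,\cdot)$. If $w$ is a smooth function on the tube that depends only on $\rho$, with $0\leq w\leq1$, we put
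\begin{equation}
g_w=e^{2w}(g-\alpha^2)+e^{-2(n-2)w}\alpha^2.
\end{equation}
The exponents are chosen so that the second derivatives of $w$ drop out of the scalar curvature.

\begin{lemma}\label{L aniso}
There is a constant $a>0$, depending only on $n$, such that on $\{\rho\leq2\rho_0\}$
\begin{equation}\label{scw}
\Sc(g_w)\geq-a|dw|^2-C(1+|dw|)\,.
\end{equation}
Moreover, if $v$ is smooth and depends only on $\rho$, then
\begin{equation}\label{lapw}
\Delta_{g_w}v=e^{-2w}\bigl(\Delta v-\langle dw,dv\rangle\bigr)\,.
\end{equation}
\end{lemma}

\begin{proof}
We compute at the center of a normal chart for $g$. Write $g_w=G(x,w(x))$, where $G(x,t)$ is obtained by replacing $w$ with the constant $t$. Then
\begin{align*}
\partial_ig_w&=G_t\,\partial_iw+O(1)\,,\\
\partial_i\partial_jg_w&=G_t\,\partial_i\partial_jw+G_{tt}\,\partial_iw\,\partial_jw+O(1+|dw|)\,,
\end{align*}
and $G^{\pm1}$, $G_t$, $G_{tt}$ are bounded at the center by constants that depend only on $n$. The scalar curvature of a metric $k$ is $(k^{ib}k^{jc}-k^{ij}k^{bc})\partial_i\partial_jk_{bc}$ plus a quadratic form in $Dk$. Hence all terms of $\Sc(g_w)$ are accounted for by (\ref{scw}), except for the contraction of $\nabla^2w$ with
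\[
\bigl(G^{-1}G_t-\tr(G^{-1}G_t)\operatorname{Id}\bigr)G^{-1}.
\]
Now $G^{-1}G_t$ has the eigenvalue $2$ on $X^\perp$ and the eigenvalue $-2(n-2)$ on $X$, so its trace is $2$. The remaining term is therefore $-2(n-1)e^{2(n-2)w}\nabla^2w(X,X)$. Since $Xw=0$, we have $\nabla^2w(X,X)=-(\nabla_XX)w=O(|dw|)$, and (\ref{scw}) follows.

Formula (\ref{lapw}) holds because $\mu_{g_w}=e^w\mu_g$ and the $g_w$-gradient of $v$ is $e^{-2w}\nabla v$.
\end{proof}

We now remove the negative term in (\ref{scw}) by a conformal change of order $\eps^2$. Put $A=32a$ and $\eps_*=\min\{1,1/(16A)\}$. It is essential that $\eps_*$ depends only on $n$.

\begin{proposition}\label{P draw}
Suppose that $\Sc(g)>\kappa$ and $0<\eps\leq\eps_*$. For all large $L$ there are smooth metrics $g_L$ on $M$ with the following properties.

1) $\Sc(g_L)>\kappa$.

2) $\mathbf d(g_L,g)\leq n\eps$, and $|X|_{g_L}\leq e^{-\eps/2}$ along $\Gamma$.

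3) $|\nabla g_L|\leq CL^{-1/2}/\rho$.

4) $g_L\to g$ in $W^{1,n-1}$ as $L\to\infty$.
\end{proposition}

\begin{proof}
Fix three smooth functions on $\R$. The function $\chi$ equals $0$ on $(-\infty,2]$ and $1$ on $[3,\infty)$, and $0\leq\chi'\leq2$. The function $\psi$ is concave and nondecreasing, equals the identity on $(-\infty,1]$, is constant on $[4,\infty)$, and satisfies $\psi''\leq-1/2$ on $[2,3]$. The cutoff $\zeta$ has values in $[0,1]$, and equals $1$ on $[0,\rho_0]$ and $0$ on $[2\rho_0,\infty)$. Put
\[
z=L^{-1}\log(1/\rho)\,,\qquad\varrho=(\rho^2+e^{-8L})^{1/2},
\]
\[
w=\eps\chi(z)\,,\qquad v=\zeta(\rho)\bigl(A\eps^2\psi(z)-L^{-1/2}\varrho\bigr)\,,\qquad g_L=(1+v)^{\frac4{n-2}}g_w\,.
\]
These are smooth across $\Gamma$, where $\chi(z)$ and $\psi(z)$ are locally constant. We set $g_L=g$ outside the tube.

Since $-CL^{-1/2}\leq v\leq4A\eps^2\leq\eps/4$, the conformal factor multiplies lengths by a number between $1-o(1)$ and $e^{\eps/2}$. Also $\mathbf d(g_w,g)\leq(n-2)\eps$, and $|X|_{g_w}=e^{-(n-2)\eps}$ along $\Gamma$. This proves 2.

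The derivatives $\chi'(z)$ and $\psi'(z)$ vanish unless $\varrho\leq2\rho$, and $w$ vanishes unless $\rho\leq e^{-2L}$. Consequently
\begin{equation}\label{grad}
|\nabla g_L|\leq C(|dv|+|dw|+w)\leq\frac C{L\varrho}+\frac C{\sqrt L}\,,
\end{equation}
which gives 3. The curve has codimension $n-1$, so $\int_M\varrho^{1-n}\dd\mu_g\leq CL$. Thus (\ref{grad}) yields $\int_M|\nabla g_L|^{n-1}\dd\mu_g\leq C(L^{2-n}+L^{(1-n)/2})\to0$. As $g_L\to g$ boundedly off $\Gamma$, we obtain 4.

It remains to prove 1. On $\{\rho\leq\rho_0\}$, the inequalities (\ref{laprho}) give
\[
\Delta\psi(z)=\frac{\psi''(z)}{L^2\rho^2}-\frac{\psi'(z)}{L\rho}\Bigl(\Delta\rho-\frac1\rho\Bigr)\leq\frac{\psi''(z)}{L^2\rho^2}+\frac C{L\varrho}\,,
\qquad\Delta\varrho\geq\frac1{2\varrho}\,.
\]
Let $J$ be the characteristic function of $\{2\leq z\leq3\}$. For large $L$ we conclude that
\begin{equation}\label{super}
-\Delta v\geq\frac{A\eps^2J}{2L^2\rho^2}+\frac1{4\sqrt L\,\varrho}\,,\qquad\rho\leq\rho_0\,.
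\end{equation}
In this region $v$ and $w$ are nonincreasing functions of $\rho$, so (\ref{lapw}) shows that $-\Delta_{g_w}v\geq-e^{-2}\Delta v$. Observe also that $|dw|\leq2\eps J/(L\rho)\leq C/(L\varrho)$. We insert these bounds and (\ref{scw}) in the formula
\[
(1+v)^{\frac{n+2}{n-2}}\Sc(g_L)=(1+v)\Sc(g_w)-\frac{4(n-1)}{n-2}\Delta_{g_w}v\,.
\]
Since $4e^{-2}>1/2$ and $1/2\leq1+v\leq2$, the right side is at least
\[
\Bigl(\frac A4-8a\Bigr)\frac{\eps^2J}{L^2\rho^2}+\frac1{8\sqrt L\,\varrho}-\frac C{L\varrho}-C\geq\frac1{16\sqrt L\,\varrho}-C\,.
\]
On $\{\rho\leq1/L\}$ this tends uniformly to $+\infty$. On $\{1/L\leq\rho\leq\rho_0\}$ we have $w=0$, $\Delta v\leq0$, and $v\to0$ uniformly, so that $\Sc(g_L)\geq\Sc(g)-o(1)$. Finally, $g_L\to g$ in $C^2$ on $\{\rho\geq\rho_0\}$. Hence 1 holds for large $L$.
\end{proof}

\section{Failure at every point}\label{Sc Every}

We shall use the drawstrings to shorten all distances above a given scale. A single curve is enough for this.

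\begin{lemma}\label{L curve}
Let $g$ be smooth and $\eta>0$. There is a smooth embedded closed curve $\Gamma$ such that any two points $x,y\in M$ lie within $\eta$ of the respective endpoints of a subarc of $\Gamma$, possibly a point, of length at most $d_g(x,y)+\eta$.
\end{lemma}

\begin{proof}
Take a finite $(\eta/4)$-net, and a closed broken geodesic that contains, for each pair of points of the net, a minimizing geodesic between them. Round the corners, changing the curve and the lengths of its subarcs arbitrarily little. Since $n\geq3$, the resulting smooth loop is a $C^1$ limit of embeddings, by Whitney's theorem \cite[Chapter 2]{Hirsch}. Any sufficiently close embedding will do.
\end{proof}

The following proposition is the inductive step. Observe that (\ref{small}) holds for \emph{all} radii up to $R$, including those comparable to the width of the drawstring.

\begin{proposition}\label{P step}
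Let $g$ be smooth with $\Sc(g)>\kappa$, let $0<\eps\leq\eps_*$, and let $r_0,R,\delta>0$. There is a smooth metric $g'$ with $\Sc(g')>\kappa$, $\mathbf d(g',g)\leq n\eps$, and $\|g'-g\|_{W^{1,n-1}}<\delta$, such that for all $x\in M$
\begin{align}
\Theta_{g'}(x,r)&\geq e^{n\eps/4}\,\Theta_g(x,e^{\eps/4}r)-\delta\,,&&r\geq r_0\,,\label{large}\\
\Theta_{g'}(x,r)&\geq\inf_{y\in M,\ 0<t\leq R}\Theta_g(y,t)-\delta\,,&&0<r\leq R\,.\label{small}
\end{align}
\end{proposition}

\begin{proof}
Take $\Gamma$ from Lemma \ref{L curve}, with $3e^n\eta\leq(1-e^{-\eps/4})r_0$, and let $g_L$ be given by Proposition \ref{P draw}. We claim that $g'=g_L$ has the required properties for large $L$. Only (\ref{large}) and (\ref{small}) need proof.

Traveling along $\Gamma$ we find that
\[
d_{g_L}(x,y)\leq e^{-\eps/2}d_g(x,y)+3e^n\eta\,.
\]
Hence $B_g(x,e^{\eps/4}r)\subset B_{g_L}(x,r)$ for $r\geq r_0$. Since $\mu_{g_L}\to\mu_g$ in total variation, (\ref{large}) follows.

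Suppose that (\ref{small}) fails for sequences $L_j\to\infty$, $x_j$, and $r_j\leq R$. We may assume that $x_j\to x$ and $r_j\to r$. If $r>0$, Lemma \ref{L semi} gives $\liminf\Theta_{g_{L_j}}(x_j,r_j)\geq\Theta_g(x,r)$, a contradiction.

If $r=0$, take normal coordinates for $g$ at $x_j$ and dilate them by $1/r_j$. Let $h_j$ be the expression of $r_j^{-2}g_{L_j}$ on the ball $U=B_{2e^n}$. Since $\Gamma$ has codimension at least two, $\int_{B_g(y,t)}\rho^{-1}\dd\mu_g\leq Ct^{n-1}$ for all $y$ and $t$. Property 3 of Proposition \ref{P draw} then yields
\[
\int_U|Dh_j|\dd y\leq C\bigl(L_j^{-1/2}+r_j\bigr)\to0\,.
\]
By the Poincar\'e inequality, a subsequence of $h_j$ converges in $L^1(U)$ to a \emph{constant} metric $h$, with $\mathbf d(h,I)\leq n$. The unit ball of $h$ is contained in $U$ and has $h$-volume $\omega_n$. Lemma \ref{L semi}, applied in $U$, gives $\liminf\Theta_{g_{L_j}}(x_j,r_j)\geq1$ along this subsequence. The infimum in (\ref{small}) is at most $1$, so this is again a contradiction.
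\end{proof}

We can now prove our main result.

\begin{theorem}\label{Th Every}
Let $g_0$ be a smooth metric on $M$ with $\Sc(g_0)>\kappa$, let $\delta>0$, and let $E:(0,1]\to[0,\infty)$ satisfy $\lim_{r\to0^+}E(r)=0$. There are $g\in\mathcal X^{n-1}_\kappa$ and $R_0>0$ such that $\mathbf d(g,g_0)+\|g-g_0\|_{W^{1,n-1}}<\delta$ and
\[
\mu_g(B_g(x,r))\geq(1+E(r))\,\omega_nr^n\qquad\text{for all }x\in M,\ 0<r\leq R_0\,.
\]
\end{theorem}

\begin{proof}
Take $0<\eps_0\leq\eps_*$ with $4n\eps_0<\delta$, and put $\eps_k=\eps_0(64n)^{-k}$. Then
\[
t_k=n\sum_{j>k}\eps_j\leq\eps_k/32\,.
\]
We construct smooth metrics $g_k$ with $\Sc(g_k)>\kappa$, and radii $R_k\leq1$, such that for all $x$
\begin{equation}\label{ind}
\Theta_{g_k}(x,r)\geq e^{-n\eps_k/32}\ \ (r\leq2R_k)\,,\qquad1+E(r)\leq e^{n\eps_k/8}\ \ (r\leq R_k)\,.
\end{equation}
For $k=0$ it suffices to take $R_0$ small.

Given $g_k$ and $R_k$, choose $R_{k+1}\leq R_k/2$ so small that the second inequality of (\ref{ind}) holds with the index $k+1$, and that $\Theta_{g_k}(x,r)\geq e^{-n\eps_{k+1}/64}$ for all $x$ and all $r\leq2R_{k+1}$. Apply Proposition \ref{P step} to $g_k$, with $\eps=\eps_k$, $r_0=R_{k+1}/2$, $R=2R_{k+1}$, and a sufficiently small error. We obtain $g_{k+1}$, with $\mathbf d(g_{k+1},g_k)\leq n\eps_k$ and $\|g_{k+1}-g_k\|_{W^{1,n-1}}<2^{-k-2}\delta$. By (\ref{small}), it satisfies (\ref{ind}) with the index $k+1$. Since $1/4-1/32>3/16$, (\ref{large}) and (\ref{ind}) give
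\begin{equation}\label{gain}
\Theta_{g_{k+1}}(x,r)\geq e^{3n\eps_k/16},\qquad R_{k+1}/2\leq r\leq R_k\,.
\end{equation}

The sequence converges in $\mathcal X^{n-1}_\kappa$ to a metric $g$ within $\delta$ of $g_0$, and $\mathbf d(g,g_{k+1})\leq t_k$. Each $r\in(0,R_0]$ belongs to an interval $[R_{k+1},R_k]$. From (\ref{compare}), (\ref{gain}), and (\ref{ind}) we get
\[
\Theta_g(x,r)\geq e^{-2nt_k}\Theta_{g_{k+1}}(x,e^{-t_k}r)\geq e^{n\eps_k/8}\geq1+E(r)\,.\qedhere
\]
\end{proof}

Taking $E(r)=r$, and recalling that $n-1\geq2$, we obtain the following consequence.

\begin{corollary}
If $M$ carries a smooth metric with $\Sc>\kappa$, then the set of continuous metrics on $M$ with $\Sc^{\rm vol}\geq\kappa$ is not closed. Its closure contains a metric $g\in C^0\cap W^{1,n-1}$ with distributional scalar curvature at least $\kappa$ and with $S_g\equiv-\infty$.
\end{corollary}

\section{Validity almost everywhere}\label{Sc AE}

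We now show that the exponent $n-1$ cannot be increased. In this section $n-1<p<\infty$, and $C$ depends only on $n$ and $p$. Let $g=I+h$ on $B_3$, where $h\in C^0\cap W^{1,p}$ and $h(0)=0$. Put
\begin{equation}\label{morrey}
\tau=\sup_{B_3}|h|\,,\qquad\eps=\sup_{0<t\leq3}\Bigl(t^{-n}\int_{B_t}|Dh|^p\dd y\Bigr)^{1/p},
\end{equation}
where $|h|$ is the Hilbert--Schmidt norm, and suppose that $\eps<\infty$.

The means of $h$ over $B_t$ tend to $0$ with $t$. The Poincar\'e inequality, summed over dyadic balls, thus gives $t^{-n}\int_{B_t}|h|^p\dd y\leq C(t\eps)^p$. Therefore the function $u=|Dh|+|h|/|y|$ has $L^p$ mean at most $C\eps$ on each annulus $B_t\setminus B_{t/2}$. Summing over dyadic annuli and using H\"older's inequality, with $p>2$, we obtain
\begin{equation}\label{ubounds}
\int_0^2\|u(s\,\cdot)\|_{L^p(\Sp)}\dd s\leq C\eps\,,\qquad\int_{B_1}u^2|y|^{2-n}\dd y\leq C\eps^2.
\end{equation}

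For $C^1$ metrics the next estimate is in \cite{WW}, where it is derived from the geodesic equation. That equation is not available here.

\begin{lemma}\label{L upper}
If $\tau$ is smaller than a constant that depends only on $n$, then
\[
\mu_g(B_g(0,1))\leq\omega_n+\mathcal L(h)+C\eps^2.
\]
\end{lemma}

\begin{proof}
For $\vartheta\in\Sp$ put
\[
b(s\vartheta)=\tfrac12h(s\vartheta)(\vartheta,\vartheta)-3|h(s\vartheta)|^2.
\]
We may assume that $|b|\leq1/4$. If $\xi$ is a Euclidean unit vector at the point $s\vartheta$, then
\begin{equation}\label{speed}
|\xi|_g\geq1+\tfrac12h(\vartheta,\vartheta)-|h||\xi-\vartheta|-\tfrac12|h|^2\geq1+b-\tfrac18|\xi-\vartheta|^2.
\end{equation}

Fix $q\in(n-1,p)$. For almost every $s$, the function $b_s=b(s\,\cdot)$ belongs to $W^{1,p}(\Sp)$, and $|\nabla b_s|\leq Cs\,u(s\,\cdot)$. Let $G(s,\cdot)$ be the $q$-th root of the Hardy--Littlewood maximal function of $|\nabla b_s|^q$ on $\Sp$; for the other values of $s$ put $G=\infty$. Since $q>\dim\Sp$, Morrey's inequality on caps centered at $\theta$ gives
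\begin{equation}\label{point}
|b(s\vartheta)-b(s\theta)|\leq C|\vartheta-\theta|\,G(s,\theta)\qquad\text{for all }\vartheta\neq\theta\text{ in }\Sp\,.
\end{equation}
Define
\[
K(\theta)=\int_0^2G(s,\theta)\frac{\dd s}s\,,\qquad H(\theta)=\max_{0\leq s\leq2}|h(s\theta)|\,.
\]
For almost every $\theta$ we have $H(\theta)\leq\int_0^2|Dh(s\theta)|\dd s$. The maximal theorem, Minkowski's inequality, and (\ref{ubounds}) show that
\begin{equation}\label{HK}
\|H\|_{L^p(\Sp)}+\|K\|_{L^p(\Sp)}\leq C\eps\,.
\end{equation}

Suppose that $\ell\theta\in B_g(0,1)$, where $\ell>0$ and $K(\theta)<\infty$. Take a piecewise smooth curve $\gamma=s\vartheta:[0,T]\to B_2$ from $0$ to $\ell\theta$, of $g$-length less than $1$, that does not return to $0$. We parametrize it by Euclidean arc length, so that $\ell\leq T<2$. Put
\[
Q=\int_0^T|\dot\gamma-\vartheta|^2\dd t=2\int_0^T(1-\dot s)\dd t=2(T-\ell)\,,\qquad\underline s(t)=\min_{t'\geq t}s(t')\,.
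\]
The function $\underline s$ increases from $0$ to $\ell$, is $1$-Lipschitz, and is locally constant where $\underline s<s$. At a time $t>0$ with $\underline s(t)=s(t)$, the inequality $s|\dot\vartheta|\leq|\dot\gamma-\vartheta|$, integrated over $[t,T]$, gives $|\vartheta(t)-\theta|\leq\sqrt{2Q}/s(t)$. By (\ref{point}) and a change of variables,
\[
\int_0^Tb(\gamma)\,\underline s'\dd t\geq\int_0^\ell b(s\theta)\dd s-C\sqrt Q\,K(\theta)\,.
\]
On the other hand, $\int_0^T|b(\gamma)|(1-\underline s')\dd t\leq(T-\ell)/4=Q/8$. Integration of (\ref{speed}) now yields
\[
1>\ell+\frac Q4+\int_0^\ell b(s\theta)\dd s-C\sqrt Q\,K(\theta)\geq\Phi(\ell)-CK(\theta)^2,
\]
where $\Phi(\ell)=\ell+\int_0^\ell b(s\theta)\dd s$.

Let $\ell_0=1-\frac12\int_0^1h(s\theta)(\theta,\theta)\dd s$. Since $|\ell_0-1|\leq H/2$, we have $\Phi(\ell_0)\geq1-CH^2$. Also $\Phi'\geq3/4$, and therefore $\ell\leq\ell_0+C(H^2+K^2)$. Along the ray, $\sqrt{\det g}=1+\frac12\tr h+O(H^2)$. Hence the contribution of the direction $\theta$ to $\mu_g(B_g(0,1))$, in polar coordinates, is at most
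\[
\frac1n+(\ell_0-1)+\frac12\int_0^1\tr h(s\theta)\,s^{n-1}\dd s+C\bigl(H(\theta)^2+K(\theta)^2\bigr)\,.
\]
We integrate over $\Sp$ and use (\ref{HK}).
\end{proof}

\begin{theorem}\label{Th AE}
Let $p>n-1$, and let $g\in C^0\cap W^{1,p}$ have distributional scalar curvature at least $\kappa$. Then $S_g\geq\kappa$ almost everywhere. In particular, this holds for every $g\in\mathcal X^p_\kappa$.
\end{theorem}

\begin{proof}
In a chart, almost every point $x$ is an $L^p$ Lebesgue point of $Dg$. Fix such a point. Since $g$ is continuous, the property is preserved by smooth changes of coordinates. After the usual linear and quadratic changes we may assume that $x=0$, $g(0)=I$, and the Lebesgue value of $Dg$ at $0$ is zero.

Let $h(y)=g(ry)-I$. As $r\to0^+$, the quantities (\ref{morrey}) satisfy $\tau=o(1)$ and $\eps=o(r)$. The metric $I+h$ has distributional scalar curvature at least $\kappa r^2$, and its unit ball has volume $\omega_n\Theta_g(x,r)$.

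Apply (\ref{distr}) to $I+h$ with the test function $\min\{-W,N\}$, and let $N\to\infty$. By (\ref{VF}) and (\ref{ubounds}), dominated convergence applies and the nonlinear terms contribute at most $C\eps^2$. Using Lemma \ref{L weight} we obtain
\[
\mathcal L(h)\leq\kappa r^2\int W\sqrt{\det(I+h)}\dd y+C\eps^2=-\frac{\omega_n\kappa r^2}{6(n+2)}+o(r^2)\,.
\]
Lemma \ref{L upper} then shows that $S_g(x)\geq\kappa$.
\end{proof}

\section{Generic metrics}\label{Sc Generic}

Our last task is to show that the exceptional set in Theorem \ref{Th AE} is usually large in the sense of category. For this we need a perturbation of fixed shape that enlarges a single ball to second order. We use the polar form of the example in \cite{WW}, in every dimension and with a spherical harmonic of high degree, and we then localize it.

\begin{lemma}\label{L bump}
There is $c>0$, depending only on $n$, with the following property. For each $\delta>0$ there are $C^2$ metrics $G_t$ on $\R^n$, equal to $I$ outside a fixed compact set, such that as $t\to0^+$
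\[
\|G_t-I\|_{C^2}=O(t)\,,\qquad\Sc(G_t)\geq-\delta t^2-O(t^3)\,.
\]
Moreover, if $k$ is a continuous symmetric tensor with $\sup_{B_2}|k|$ small, then the unit ball about the origin in $(B_2,G_t+k)$ has volume at least
\begin{equation}\label{bumpvol}
\omega_n+ct^2-C_n\sup_{B_2}|k|-O(t^3)\,.
\end{equation}
\end{lemma}

\begin{proof}
Put $m=n-1$, and let $\sigma$ be the round metric of $\Sp$. Take $Y$ with $\Delta_\sigma Y=-\lambda Y$, $\lambda>m$, and $\int_\Sp Y^2\dd\theta=1$. Define $\beta>0$ by
\begin{equation}\label{beta}
(m-1)(\lambda-m)=m\beta(\beta+m)\,.
\end{equation}
We fix $\lambda$ so large that $\beta>4$. For a function $f(s,\theta)$, the Gauss and Riccati equations show that $\mathrm ds^2+s^2e^{2tf}\sigma$ has scalar curvature
\begin{multline}\label{polar}
s^{-2}e^{-2tf}(m-1)\bigl(m-2t\Delta_\sigma f-(m-2)t^2|\nabla_\sigma f|^2\bigr)\\
-2m\bigl(tf_{ss}-s^{-2}\bigr)-m(m+1)\bigl(s^{-1}+tf_s\bigr)^2.
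\end{multline}
Take $f=a(s)Y$, where $a$ is smooth for $s>0$, equals $s^\beta$ on $[0,2]$, and vanishes for $s\geq3$. The coefficient of $t$ in (\ref{polar}) has the form $s^{-2}e(s)Y$, and (\ref{beta}) says that $e$ vanishes on $(0,2]$.

Let $Z$ be the trace-free Hessian of $Y$ on $\Sp$. A trace-free tangential variation $s^2b(s)Z$ of the Euclidean metric changes the scalar curvature, to first order, only through the intrinsic curvature of the spheres. The change is
\[
s^{-2}b(s)\dv_\sigma\dv_\sigma Z=s^{-2}b(s)\,\frac{m-1}m\,\lambda(\lambda-m)Y\,.
\]
We can thus choose $b$, supported in $[2,3]$, so that the tensor $h=s^2(2f\sigma+bZ)$ has vanishing linearized scalar curvature. This tensor is compactly supported, and it is of class $C^4$ because $\beta>4$. Regarding it as a symmetric matrix, we have $\Sc(\exp(th))=t^2R_2+O(t^3)$, where $R_2\in C^2$ has compact support. In $B_2$ the metric $\exp(th)$ equals $\mathrm ds^2+s^2e^{2tf}\sigma$, so (\ref{polar}) and (\ref{beta}) give $\int_\Sp R_2(s\theta)\dd\theta=-Ps^{2\beta-2}$ for $s<2$, where
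\begin{align*}
P&=(m-1)(m+2)\lambda-2m(m-1)+m(m+1)\beta^2\\
&=m(2m+3)\beta^2+m^2(m+2)\beta+m^2(m-1)\,.
\end{align*}

Let $v_0$ be the Newtonian potential that solves $2m\Delta v_0=R_2$. Let $v$ be the product of $v_0$ with a standard cutoff equal to $1$ on $B_\Lambda$ and supported in $B_{2\Lambda}$. Then $|R_2-2m\Delta v|\leq C\Lambda^{-n}\leq\delta$ if $\Lambda$ is large. The metrics $G_t=e^{2t^2v}\exp(th)$ satisfy
\[
\Sc(G_t)=t^2(R_2-2m\Delta v)+O(t^3)\,,
\]
which proves the first assertions.

In $B_2$, the segment from $0$ to $\ell\theta$ has $G_t$-length $\int_0^\ell e^{t^2v(s\theta)}\dd s$, and the volume density of $G_t$ is $e^{mtf+nt^2v}$. Adding $k$ changes both by at most $C_n\sup|k|$. The ball contains all points joined to $0$ by segments of length less than $1$. Since $\int_\Sp Y\dd\theta=0$, integration over those points gives (\ref{bumpvol}), with
\[
c=\frac{m^2}2\int_{B_1}f^2\dd y+\mathcal L(2vI)\,.
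\]
By Lemma \ref{L weight},
\[
\mathcal L(2vI)=-\int WR_2\dd y=-\frac P{2(2\beta+1)(2\beta+m-1)(2\beta+m+1)}\,,
\]
while $\int_{B_1}f^2\dd y=1/(2\beta+m+1)$. Therefore
\[
c=\frac{m(2m-3)\beta^2+m^2(m-2)\beta}{2(2\beta+1)(2\beta+m-1)(2\beta+m+1)}\,,
\]
and this is positive because $m\geq2$.
\end{proof}

\begin{proposition}\label{P one}
Let $g$ be smooth with $\Sc(g)>\kappa$, and let $x\in M$, $N\geq1$, and $p<\infty$. Every neighborhood of $g$ in $\mathcal X^p_\kappa$ contains a metric $g'$ such that $\Theta_{g'}(x,r)>1+Nr^2$ for some $r<1/N$.
\end{proposition}

\begin{proof}
In normal coordinates at $x$, dilated by $1/r$, we have $r^{-2}g=I+k_r$. Here $k_r=O(r^2)$ in $C^2$ on compact sets, and $C_n\sup_{B_2}|k_r|\leq C_0r^2$, where $C_0$ depends only on $g$. Choose $T$ with $cT^2>C_0+\omega_nN$. Then choose $\delta>0$ with $\delta T^2<\min\Sc(g)-\kappa$, and take $G_t$ from Lemma \ref{L bump}. For small $r$, define $g_r$ by $r^{-2}g_r=G_{Tr}+k_r$ in these coordinates, and by $g_r=g$ elsewhere.

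The scalar curvature is a smooth function of the $2$-jet of the metric, and it vanishes at the jet of $I$. Hence
\[
\Sc(G_{Tr}+k_r)=\Sc(G_{Tr})+\Sc(I+k_r)+O(r^3)\,,
\]
so that $\Sc(g_r)\geq\Sc(g)-\delta T^2-O(r)>\kappa$. The difference $g_r-g$ is $O(r)$, has bounded gradient, and is supported in a ball of radius $O(r)$. It therefore tends to zero in $C^0\cap W^{1,p}$. By (\ref{bumpvol}), $\Theta_{g_r}(x,r)>1+Nr^2$ for small $r$. Fix such an $r$. Since $\Theta$ is lower semicontinuous, we may take for $g'$ a smooth metric sufficiently close to $g_r$ in $C^2$.
\end{proof}

\begin{theorem}\label{Th Generic}
In $\mathcal X_\kappa$, and in $\mathcal X^p_\kappa$ for $1\leq p\leq n-1$, the metrics with $S_g\equiv-\infty$ form a residual set.

If $n-1<p<\infty$, then for all $g$ in a residual subset of $\mathcal X^p_\kappa$ the set $\{x:S_g(x)=-\infty\}$ is residual in $M$ and has measure zero.
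\end{theorem}

\begin{proof}
For a positive integer $N$ let
\[
U_N(g)=\{x\in M:\ \Theta_g(x,r)>1+Nr^2\text{ for some }r<1/N\}\,.
\]
By lower semicontinuity, the set $\{(g,x):x\in U_N(g)\}$ is open. Clearly $S_g=-\infty$ on $\bigcap_NU_N(g)$.

Since $M$ is compact, the set of metrics with $U_N(g)=M$ is open. It is dense in each of the spaces of the first assertion, by Theorem \ref{Th Every} with $E(r)=r$. The first assertion follows by intersecting over $N$.

For the second, let $\{V_i\}$ be a countable base of nonempty open subsets of $M$. The set of $g\in\mathcal X^p_\kappa$ for which $U_N(g)$ meets $V_i$ is open, and it is dense by Proposition \ref{P one}. If $g$ belongs to all these sets, then each $U_N(g)$ is open and dense in $M$. Thus $\{S_g=-\infty\}$ is residual. It has measure zero by Theorem \ref{Th AE}.
\end{proof}

\section{Examples}

We close with some illustrations of the theorems.

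\begin{example}
Let $g_0$ be the round metric on a sphere of radius slightly less than $1$, let $\kappa=n(n-1)$, and let $E(r)=1/\log\log(1/r)$ for small $r$. Theorem \ref{Th Every} gives continuous metrics on $S^n$, as close as we wish to the unit round metric, that are uniform limits of smooth metrics with $\Sc>n(n-1)$. Yet, for any given hyperbolic space of dimension $n$, all their sufficiently small balls have larger volume than the hyperbolic balls of the same radius.
\end{example}

\begin{example}
Burkhardt-Guim \cite{BG} defined lower scalar curvature bounds for continuous metrics by means of the Ricci flow, and proved that they are satisfied by uniform limits of smooth metrics with the same bound. Each $g\in\mathcal X_\kappa$ thus has scalar curvature at least $\kappa$ in her sense. By Theorem \ref{Th Generic}, a generic such metric satisfies no volumic lower bound at any point.
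\end{example}

\begin{example}
Let $0<\alpha<1$ and take $p>n/(1-\alpha)$. Convergence in $W^{1,p}$ implies convergence in $C^{0,\alpha}$. Theorem \ref{Th Generic} therefore shows, for every $n\geq3$, that the volumic bound can be lost on a residual set under $C^{0,\alpha}$ convergence. By \cite{WW}, the inequality $S_g\geq\kappa$ is not lost at any point under $C^1$ convergence.
\end{example}

\begin{example}
The restriction $n\geq3$ is necessary. On a closed surface, smooth metrics with $\Sc>\kappa$ satisfy Bishop's inequality for all radii, and by (\ref{compare}) so do their uniform limits. Hence $S_g\geq\kappa$ everywhere for such limits. Lytchak and Stadler \cite{LS} study the converse implication, from area comparison to lower curvature bounds, for metric surfaces.
\end{example}

\end{document}
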